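# Gluing of models and direct images in non-archimedean Arakelov theory

Claude

*Autonomous unpublished manuscript*

In this paper we give a short proof of the theorem of Gillet and Soulé [GS] on direct images of metrized vector bundles in non-archimedean Arakelov theory. We apply the classical Riemann–Roch–Grothendieck theorem to the non-separated schemes obtained by gluing two models along their generic fiber.

Let $X$ be a smooth projective variety over a discretely valued field. In the theory of Bloch, Gillet and Soulé [BGS], a metric on a bundle is an extension of it to a model $\mathcal X$ of $X$, and a current is a compatible family of cycle classes on the special fibers $\mathcal X_0$. Metrized bundles and currents generate a group $\check K_0(X)$. Given a morphism $\varphi:X\to Y$ and a metric on its tangent complex, Theorem 1 of [GS] provides a direct image $\check K_0(X)\to\check K_0(Y)$ which obeys an anomaly formula and a Riemann–Roch formula. When the metrics come from a map of models $f$ and a bundle $\mathcal E$, the image of $\mathcal E$ is $Rf_*\mathcal E$ corrected by a current $\theta$, the analytic torsion.

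Gillet and Soulé write down the component of $\theta$ on each model. Three separate computations then show that these components are compatible, and that they behave correctly under change of models and in exact sequences. The first depends on the identity $\pi_*\mathrm{Td}_0(\pi)=0$ for the Todd class with supports of a birational map $\pi$. They draw this identity from a refined Riemann–Roch formula, conjectured by Saito [S] and proved by Franke in a long unpublished manuscript [Fr]. Their alternative argument requires a factorization of $\pi$ into blow-ups and blow-downs. We know of no later proof of their theorem.

Our starting point is the scheme $\mathcal X\cup\mathcal X$ made of two copies of a model glued along $X$. A cycle on it has two restrictions to $\mathcal X$, whose difference lies in the special fiber. This defines a map
$$\delta:\mathrm{CH}(\mathcal X\cup\mathcal X)\to \mathrm{CH}(\mathcal X_0).$$
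Two metrics on a bundle glue to a single bundle on $\mathcal X\cup\mathcal X$, and their Bott–Chern class is the image by $\delta$ of an ordinary characteristic class. Similarly, two extensions $f$ and $f'$ of $\varphi$ glue to a single map. When $f'$ is finer than $f$, the Riemann–Roch formula for this map shows that the anomaly between $f$ and $f'$ vanishes on the target of $f$ (Prop. 2). So the anomaly has a limit as $f'$ gets finer, and we define $\theta$ to be this limit. The anomaly formulae then hold by construction.

The argument does not use Franke's theorem, factorization, the graph construction, Riemann–Roch with supports, or the equality $R\pi_*\mathcal O=\mathcal O$. The case of Saito's formula needed in [GS] comes out as a corollary (3.4).

The gluing is an algebraic version of the difference construction of topological $K$-theory [ABS]. We return to separated schemes by means of Danielewski's surface [Da], in the manner of Jouanolou [J]. Viewing the torsion as a function of three independent metrics is an idea we take from the archimedean work of Burgos, Freixas and Liţcanu [BFL].

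Section 1 treats cycles and the Riemann–Roch formula on glued models. In §2 we construct the secondary classes and check that they meet the definitions of [GS]. The torsion is defined in §3. In §4 we prove the main theorem (Th. 1) and its complements (Th. 2).

## 1. Cycles on glued models

**1.1.** Let $\Lambda$ be an excellent discrete valuation ring, $K$ its fraction field, $t$ a uniformizer, and $S=\operatorname{Spec}\Lambda$. A *variety* is a smooth projective $K$-scheme. A *model* of a variety $X$ is a regular projective flat $\Lambda$-scheme $\mathcal X$ with generic fiber $X$, whose reduced special fiber has normal crossings. We write $i:\mathcal X_0\to\mathcal X$ for the special fiber, and $\mathcal X'\ge\mathcal X$ when the identity of $X$ extends to a map $\mathcal X'\to\mathcal X$.

We keep the two resolution hypotheses of [BGS] 1.1 and [GS]. Except in the results quoted in 4.4, only the first is needed: every projective flat $\Lambda$-scheme with smooth generic fiber $X$ is dominated by a model of $X$. Applied to closures of graphs, it has the following consequences. The models of $X$ form a directed set. A morphism $X\to Y$ extends to a map from any large enough model of $X$ to a given model of $Y$. Every bundle on $X$ extends to some model (use a map to a Grassmannian).

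**1.2.** For $V$ of finite type over $\Lambda$, let $\mathrm{CH}(V)$ be the sum of its Chow groups, *with rational coefficients*. We use proper direct images, flat inverse images, Gysin maps, Chern classes, the localization sequence and the projective bundle formula. These are developed without any separation hypothesis in [St].

Let $D^b(V)$ be the category of perfect complexes. Inverse images of complexes are always derived. For a map $f$ of regular schemes, $Tf$ is the dual of the cotangent complex and $\mathrm{Td}(f)=\mathrm{Td}(Tf)$, so that $\mathrm{Td}(gf)=\mathrm{Td}(f)\,f^*\mathrm{Td}(g)$.

The classical Riemann–Roch–Grothendieck theorem ([Fu] 15.2, 18.3 and 20.1) reads as follows. *If $F:V\to W$ is a projective morphism between regular quasi-projective $\Lambda$-schemes and $\mathcal E\in D^b(V)$, then*
$$\mathrm{ch}(RF_*\mathcal E)=F_*\big(\mathrm{ch}(\mathcal E)\,\mathrm{Td}(F)\big)\quad\text{in }\mathrm{CH}(W).\tag{1}$$

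**1.3.** We recall the formalism of [BGS] §1 (see also [Du] §1). Taking limits over models with respect to direct images, put
$$\widetilde D(X)=\varprojlim \mathrm{CH}(\mathcal X_0),\qquad \check{\mathrm{CH}}(X)=\varprojlim \mathrm{CH}(\mathcal X).$$
Both groups are covariant in $X$. An element $\eta$ of $\widetilde D(X)$ is a *current*. Like the torsion in [GS], it is given by its rational components $\eta_{\mathcal X}$. The inductive limits with respect to inverse images are subgroups $\widetilde A(X)$ (the *forms*) and $\widehat{\mathrm{CH}}(X)$. Closed currents and closed forms are defined in the same way from the Chow cohomology of the $\mathcal X_0$.

The maps $i_*$ define $a:\widetilde D(X)\to\check{\mathrm{CH}}(X)$. The maps $i^*$ define a morphism $\omega$ from $\check{\mathrm{CH}}(X)$ to closed currents, and $dd^c=\omega a$. Products are computed on large enough models and satisfy the projection formula. The commutativity of intersection products with supports in $\mathcal X_0$ gives
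$$(dd^c\eta)\,\xi=\eta\,(dd^c\xi),\qquad \eta\in\widetilde D(X),\ \xi\in\widetilde A(X).\tag{2}$$

**1.4.** Given models $\mathcal X$ and $\mathcal X'$ of $X$, let $\mathcal X\cup\mathcal X'$ be the scheme obtained by gluing them along $X$. We call $\mathcal X$ and $\mathcal X'$ its first and second *halves*. This scheme is regular and has affine diagonal. Hence its perfect complexes are represented by bounded complexes of bundles [St], and they have characteristic classes. The same holds when three models are glued.

Two complexes $\mathcal E\in D^b(\mathcal X)$ and $\mathcal E'\in D^b(\mathcal X')$, identified over $X$, glue to a complex $\mathcal E\cup\mathcal E'$ which is unique up to isomorphism. Morphisms which agree over $X$ glue as well. Both facts come from the Mayer–Vietoris triangle (see [BF]).

Let $q:\mathcal X\cup\mathcal X\to\mathcal X$ be the projection, which is flat. Let $j:\mathcal X_0\to\mathcal X\cup\mathcal X$ be the closed immersion of the special fiber of the first half. The restrictions $z_1,z_2$ of a cycle $z$ to the two halves agree on $X$, so
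$$\delta z=z_1-z_2$$
is a cycle on $\mathcal X_0$.

**Lemma 1.**

i) *The map $\delta$ induces a morphism $\mathrm{CH}(\mathcal X\cup\mathcal X)\to\mathrm{CH}(\mathcal X_0)$, and*
$$i_*\delta z=z_1-z_2,\qquad z=q^*z_2+j_*\delta z,\qquad \delta q^*=0,\qquad \delta j_*=\mathrm{id}.\tag{3}$$

ii) *For any map of models $f:\mathcal X\to\mathcal Y$ and any characteristic class $b$ on $\mathcal X$,*
$$\delta\,(f\cup f)_*=f_*\delta,\qquad \delta\,(f\cup f)^*=f^*\delta,\qquad \delta(q^*b\cdot z)=b\cdot\delta z .$$

*Proof.* Let $z$ be the divisor of a rational function on an integral closed subscheme $V$. If $V$ meets $X$, it is the closure of $V\cap X$, so $z_1=z_2$ and $\delta z=0$. Otherwise $V$ lies in one of the two special fibers, and $\pm\delta z$ is the divisor of the same function on $V\subset\mathcal X_0$. Thus $\delta$ respects rational equivalence. The identities (3) hold for cycles. They imply ii), because each of the three operations commutes with $q^*$ and with $j_*$. q.e.d.

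**1.5.** Let $\varphi:X\to Y$ be a morphism of varieties. Two extensions $f,f'$ of $\varphi$ with $\mathcal X'\ge\mathcal X$ and $\mathcal Y'\ge\mathcal Y$ form a commutative square
$$\begin{array}{ccc}\mathcal X'&\xrightarrow{\ \pi\ }&\mathcal X\\ {\scriptstyle f'}\downarrow&&\downarrow{\scriptstyle f}\\ \mathcal Y'&\xrightarrow{\ p\ }&\mathcal Y.\end{array}\tag{4}$$
They glue to a proper map $F=f\cup f'$ from $V=\mathcal X\cup\mathcal X'$ to $W=\mathcal Y\cup\mathcal Y'$.

**Lemma 2.** *Formula (1) holds for $F$.*

*Proof.* The schemes $V$ and $W$ are proper over $\Sigma=S\cup S$, and they carry relatively ample line bundles. Indeed, let $L'$ be ample on $\mathcal X'$ and $H$ ample on $\mathcal X$. Since $\mathcal X$ is regular, $L'|_X$ extends to a line bundle $L$ on $\mathcal X$. For large $n$, the bundles $L\otimes H^n$ and $L'\otimes\pi^*H^n$ are ample, and they agree on $X$. The same argument applies to $W$.

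The affine scheme
$$B=\operatorname{Spec}\Lambda[x,y]/\big(x(x-1)-ty\big)$$
is the union of two affine lines over $\Lambda$, with coordinates $x/t$ and $(x-1)/t$, glued by a translation of their generic fibers. So it is a $\mathbb G_a$-torsor over $\Sigma$. The schemes $V_B=V\times_\Sigma B$ and $W_B=W\times_\Sigma B$ are regular and projective over $B$, hence quasi-projective over $\Lambda$. Therefore (1) holds for $V_B\to W_B$.

Both sides of (1) commute with this flat base change, so it remains to see that $\mathrm{CH}(W)\to\mathrm{CH}(W_B)$ is injective. Now $W_B$ is the complement of the section at infinity in a $\mathbb P^1$-bundle over $W$, and this section is a divisor of $\mathcal O(1)$. By the projective bundle formula, the Chow group of the bundle is the direct sum of the inverse image of $\mathrm{CH}(W)$ and of the classes carried by the section. The localization sequence then gives $\mathrm{CH}(W)\simeq\mathrm{CH}(W_B)$. q.e.d.

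## 2. Metrized complexes

**2.1.** A *metric* $h$ on $E\in D^b(X)$ is a perfect complex on some model, together with an identification of its restriction to $X$ with $E$. Its inverse images on larger models define the same metric. A *metrized bundle* is a bundle whose metric is given by a bundle.

Let $\Phi$ be a characteristic class of one or several complexes. We need $\mathrm{ch}$, $\mathrm{Td}$, and the class $\tau(E,T)=\mathrm{ch}(E)\,\mathrm{Td}(T)$ of a pair. A choice $h$ of metrics gives a class $\widehat\Phi(h)\in\widehat{\mathrm{CH}}(X)$ and a closed form $\Phi(h)=\omega\widehat\Phi(h)$. Given two choices $h,h'$, represent them on the same model $\mathcal X$ and put
$$\widetilde\Phi(h,h')=\delta\,\Phi(h\cup h').\tag{5}$$
By Lemma 1 this class is compatible with inverse images, so it defines an element of $\widetilde A(X)$.

**Proposition 1.** *The following identities hold:*
$$a\,\widetilde\Phi(h,h')=\widehat\Phi(h)-\widehat\Phi(h'),\tag{6}$$
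$$\widetilde\Phi(h,h'')=\widetilde\Phi(h,h')+\widetilde\Phi(h',h''),\tag{7}$$
$$\widetilde\tau\big((h,k),(h',k')\big)=\widetilde{\mathrm{ch}}(h,h')\,\mathrm{Td}(k)+\mathrm{ch}(h')\,\widetilde{\mathrm{Td}}(k,k').\tag{8}$$

*Proof.* Formula (6) follows from (3). For (7), represent $\Phi(h\cup h'\cup h'')$ by a cycle $z$ on $\mathcal X\cup\mathcal X\cup\mathcal X$ and write $z_1-z_3=(z_1-z_2)+(z_2-z_3)$. For (8), use (7) to change one metric at a time. The other factor is then an inverse image by $q$, and Lemma 1 ii) applies. q.e.d.

**2.2.** The statements of [GS] are written in terms of classes with supports, which we now express by means of $\delta$. Let $C$ be a bounded acyclic complex of bundles on $X$, and let $\mathcal C^n$ be bundles on $\mathcal X$ extending its terms. Choose a *complex* of bundles $\mathcal B$ on $\mathcal X$ extending $C$, for instance $\mathcal B^n=t^{-nN}\mathcal C^n$ with $N$ large. Put
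$$\kappa=\sum_n(-1)^n[\mathcal C^n\cup\mathcal B^n]-[0\cup\mathcal B]\ \in K_0(\mathcal X\cup\mathcal X).\tag{9}$$
If $\mathcal B$ is enlarged to $\mathcal B'$, the sum and the class $[0\cup\mathcal B]$ both increase by $[0\cup(\mathcal B'/\mathcal B)]$. Any two choices $\mathcal B,\mathcal B'$ contain $t^N\mathcal B$ for large $N$. So $\kappa$ does not depend on $\mathcal B$.

For $\Phi=\mathrm{ch}$ or $\mathrm{Td}-1$, set
$$\Phi_{\mathcal X_0}(\mathcal C)=\delta\,\Phi(\kappa).$$
The two restrictions of $\kappa$ are $\sum(-1)^n[\mathcal C^n]$ and $0$, so $i_*\Phi_{\mathcal X_0}(\mathcal C)=\Phi(\mathcal C)$. The construction commutes with inverse images by maps of models. It gives zero when $\mathcal C$ is an acyclic complex on $\mathcal X$ (take $\mathcal B=\mathcal C$). These three properties are the definition of the classes with supports in [GS] 2.3. We compute them in three ways.

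a) If $\mathcal C$ is a complex, take $\mathcal B=\mathcal C$. Then $\kappa=[\mathcal C\cup0]$, and (3) gives
$$j_*\Phi_{\mathcal X_0}(\mathcal C)=\Phi(\mathcal C\cup0).\tag{10}$$

b) On a large enough model, $\mathcal B$ may be chosen acyclic. To see this, extend the kernels $Z^n\subset C^n$ to bundles $\mathcal Z^n$. We have $\mathrm{Ext}^1(Z^{n+1},Z^n)=\mathrm{Ext}^1(\mathcal Z^{n+1},\mathcal Z^n)\otimes K$. So the sequences $0\to Z^n\to C^n\to Z^{n+1}\to0$ extend to $\mathcal X$ once the $\mathcal Z^n$ have been multiplied, in increasing order of $n$, by suitable powers of $t$. For an acyclic $\mathcal B$, formula (9) gives
$$\mathrm{ch}_{\mathcal X_0}(\mathcal C)=\sum_n(-1)^n\,\widetilde{\mathrm{ch}}(\mathcal C^n,\mathcal B^n).\tag{11}$$

c) Let $h,h'$ be metrics on $E\in D^b(X)$. Since $t^N\mathrm{id}_E$ extends to the model for large $N$, we can represent them by complexes of bundles $\mathcal E,\mathcal E'$ in such a way that $\mathrm{id}_E$ is induced by a chain map $t^N\mathcal E\to\mathcal E'$. Let $\mathcal B[1]$ be its cone, and let $\mathcal C^n=\mathcal E^n\oplus\mathcal E'^{\,n-1}$. The sum in (9) is $[\mathcal E\cup t^N\mathcal E]-[\mathcal E'\cup\mathcal E']$, while $[0\cup\mathcal B]=[\mathcal E\cup t^N\mathcal E]-[\mathcal E\cup\mathcal E']$. Hence $\kappa=[\mathcal E\cup\mathcal E']-q^*[\mathcal E']$, and
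$$\mathrm{ch}_{\mathcal X_0}(\mathcal C)=\widetilde{\mathrm{ch}}(h,h'),\qquad(\mathrm{Td}-1)_{\mathcal X_0}(\mathcal C)\,\mathrm{Td}(h')=\widetilde{\mathrm{Td}}(h,h').\tag{12}$$
The left-hand sides are the definitions of the secondary classes in [GS] 2.4, so these agree with (5).

**2.3.** The group $\check K_0(X)$ is generated by the classes $[E,h]$ of metrized bundles and by symbols $\alpha(\eta)$, additive in $\eta\in\widetilde D(X)$. The relations are
$$\sum_n(-1)^n[C^n,\mathcal C^n]=\alpha\big(\mathrm{ch}_{\mathcal X_0}(\mathcal C)\big)\tag{13}$$
for all short exact sequences $0\to C^0\to C^1\to C^2\to0$ with arbitrary metrics. We abbreviate $[\mathcal E|_X,\mathcal E]$ to $[\mathcal E]$.

By (11), these relations are equivalent to the following two special cases:
$$[E,h]-[E,h']=\alpha\big(\widetilde{\mathrm{ch}}(h,h')\big),\tag{14}$$
$$[\mathcal B^1]=[\mathcal B^0]+[\mathcal B^2]\quad\text{for an exact sequence of bundles on a model.}\tag{15}$$
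By (15), every metrized complex has a class in $\check K_0(X)$. By (11), (14) and (15), formula (13) holds for acyclic complexes of any length. Together with (12), this shows that *(14) holds for metrized complexes*.

The Chern character is defined by
$$\check{\mathrm{ch}}\big([E,h]+\alpha(\eta)\big)=\widehat{\mathrm{ch}}(h)+a(\eta),$$
and we put $\mathrm{ch}(x)=\omega\,\check{\mathrm{ch}}(x)$.

## 3. Analytic torsion

**3.1.** Fix a morphism of varieties $\varphi:X\to Y$ and a complex $E\in D^b(X)$. For triples $\mu=(h,k,l)$ and $\mu'=(h',k',l')$ of metrics on $E$, $T\varphi$ and $R\varphi_*E$, define the *defect* and the *anomaly*
$$\begin{aligned}\Delta(\mu)&=\varphi_*\big(\widehat{\mathrm{ch}}(h)\,\widehat{\mathrm{Td}}(k)\big)-\widehat{\mathrm{ch}}(l)&&\in\check{\mathrm{CH}}(Y),\\ c(\mu,\mu')&=\varphi_*\widetilde\tau\big((h,k),(h',k')\big)-\widetilde{\mathrm{ch}}(l,l')&&\in\widetilde D(Y).\end{aligned}\tag{16}$$
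Proposition 1 gives
$$a\,c(\mu,\mu')=\Delta(\mu)-\Delta(\mu'),\qquad c(\mu,\mu'')=c(\mu,\mu')+c(\mu',\mu'').\tag{17}$$

A *model* of $(\varphi,E)$ is a pair $m=(f,\mathcal E)$, where $f:\mathcal X\to\mathcal Y$ extends $\varphi$ and $\mathcal E\in D^b(\mathcal X)$ extends $E$. We call $\mathcal Y$ its target. It defines a triple of metrics $(\mathcal E,Tf,Rf_*\mathcal E)$, also denoted by $m$. For $m'=(f',\mathcal E')$, we write $m'\ge m$ when $f$ and $f'$ form a square (4). No relation between $\mathcal E$ and $\mathcal E'$ is required. By 1.1 this preorder is directed.

**Proposition 2.** *If $m$ has target $\mathcal Y$, then $\Delta(m)_{\mathcal Y}=0$, and $c(m,m')_{\mathcal Y}=0$ for all $m'\ge m$.*

*Proof.* The first assertion is (1) for $f$. For the second, consider the commutative square
$$\begin{array}{ccc}\mathcal X'\cup\mathcal X'&\xrightarrow{\ \Pi=\pi\cup\mathrm{id}\ }&\mathcal X\cup\mathcal X'\\ {\scriptstyle F'=f'\cup f'}\downarrow&&\downarrow{\scriptstyle F=f\cup f'}\\ \mathcal Y'\cup\mathcal Y'&\xrightarrow{\ P=p\cup\mathrm{id}\ }&\mathcal Y\cup\mathcal Y',\end{array}$$
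and put
$$\mathbf E=\mathcal E\cup\mathcal E',\qquad v=\Pi^*\big(\mathrm{ch}(\mathbf E)\,\mathrm{Td}(F)\big),\qquad u=P^*\mathrm{ch}(RF_*\mathbf E).$$
Restricting to the two halves, we see that $TF=Tf\cup Tf'$ and $RF_*\mathbf E=Rf_*\mathcal E\cup Rf'_*\mathcal E'$. So, by (5) and Lemma 1,
$$c(m,m')_{\mathcal Y'}=f'_*\delta v-\delta u=\delta(F'_*v-u).\tag{18}$$
As $\Pi$ and $P$ are proper and birational, the projection formula and Lemma 2 give
$$P_*(F'_*v-u)=F_*\big(\mathrm{ch}(\mathbf E)\,\mathrm{Td}(F)\big)-\mathrm{ch}(RF_*\mathbf E)=0.$$
Since $p\cup p=(\mathrm{id}\cup p)\circ P$, we conclude that
$$c(m,m')_{\mathcal Y}=p_*\delta(F'_*v-u)=\delta\,(p\cup p)_*(F'_*v-u)=0.$$
q.e.d.

**3.2.** Given a triple $\mu$ and a model $\mathcal Y$ of $Y$, choose $m$ with target $\ge\mathcal Y$ and put
$$\theta(\mu)_{\mathcal Y}=c(\mu,m)_{\mathcal Y}.\tag{19}$$
By (17) and Proposition 2, the right-hand side is unchanged when $m$ is replaced by $m'\ge m$. So it is independent of $m$. A single $m$ serves for any two models of $Y$, so these classes are the components of a current $\theta(\mu)\in\widetilde D(Y)$, the *analytic torsion*.

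From (17), (19) and the equality $\Delta(m)_{\mathcal Y}=0$ we get
$$\theta(\mu)-\theta(\mu')=c(\mu,\mu'),\qquad a\,\theta(\mu)=\Delta(\mu).\tag{20}$$

**3.3.** When $\mu$ comes from a model $(f,\mathcal E)$, this is the current defined by formula (50) of [GS], as we now check. For a map $\pi:\mathcal X'\to\mathcal X$ between models of the same variety, write $\mathrm{Td}_0(\pi)=(\mathrm{Td}-1)_{\mathcal X'_0}(T\pi)$.

**Proposition 3.** *Given a square (4), let $\mathcal K$ be the cone of the base change map $p^*Rf_*\mathcal E\to Rf'_*\pi^*\mathcal E$. Then*
$$\begin{aligned}\theta(f,\mathcal E)_{\mathcal Y'}={}&\mathrm{ch}_{\mathcal Y'_0}(\mathcal K)\,\mathrm{Td}(p)+p^*\mathrm{ch}(Rf_*\mathcal E)\,\mathrm{Td}_0(p)\\&-f'_*\big[\pi^*\big(\mathrm{ch}(\mathcal E)\,\mathrm{Td}(f)\big)\,\mathrm{Td}_0(\pi)\big].\end{aligned}\tag{21}$$

*Proof.* We carry out on the glued schemes the computation by which [GS] finds $i_*\theta_{\mathcal Y'}$. Keep the notation of the previous proof, with $\mathcal E'=\pi^*\mathcal E$, and let $u'=\mathrm{ch}(RF'_*\Pi^*\mathbf E)$. We have $TP=Tp\cup0$ and $T\Pi=T\pi\cup0$, and the cone of $P^*RF_*\mathbf E\to RF'_*\Pi^*\mathbf E$ is $\mathcal K\cup0$. By (10), the image by $j_*$ of the right-hand side of (21) is
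$$(u'-u)\,\mathrm{Td}(P)+u\,(\mathrm{Td}(P)-1)-F'_*\big(v\,(\mathrm{Td}(\Pi)-1)\big),$$
that is,
$$(F'_*v-u)+\big[u'\,\mathrm{Td}(P)-F'_*(v\,\mathrm{Td}(\Pi))\big].$$
Since $F\Pi=PF'$, we have $v\,\mathrm{Td}(\Pi)=\mathrm{ch}(\Pi^*\mathbf E)\,\mathrm{Td}(F')\,F'^*\mathrm{Td}(P)$. So the bracket vanishes, by Lemma 2 for $F'$. Now apply $\delta$ and use (18) and (19). q.e.d.

**3.4.** As an aside, take $f=p=\mathrm{id}_{\mathcal X}$, $f'=\pi$ and $\mathcal E=\mathcal O_{\mathcal X}$. The left-hand side of (21) is then $c(m,m)_{\mathcal X}=0$, whence
$$\pi_*\mathrm{Td}_0(\pi)=\mathrm{ch}_{\mathcal X_0}\big(\mathrm{cone}(\mathcal O_{\mathcal X}\to R\pi_*\mathcal O_{\mathcal X'})\big).$$
This is the identity that [GS] takes from Franke's theorem.

## 4. Direct images

**4.1. Theorem 1.** *Let $\varphi:X\to Y$ be a morphism of varieties. There is a unique family of homomorphisms*
$$\varphi^k_*:\check K_0(X)\to\check K_0(Y),$$
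*indexed by the metrics $k$ on $T\varphi$, with the following properties.*

i) *For every $\eta\in\widetilde D(X)$,*
$$\varphi^k_*\alpha(\eta)=\alpha\big(\varphi_*(\eta\,\mathrm{Td}(k))\big).\tag{22}$$

ii) *If $f:\mathcal X\to\mathcal Y$ extends $\varphi$, if $k=Tf$, and if $\mathcal E$ is a bundle on $\mathcal X$, then*
$$\varphi^k_*[\mathcal E]=[Rf_*\mathcal E]+\alpha(\theta),$$
*where $\theta$ is the current with components (21).*

iii) *For any two metrics $k,k'$ and any $x\in\check K_0(X)$,*
$$\varphi^k_*x-\varphi^{k'}_*x=\alpha\big(\varphi_*(\mathrm{ch}(x)\,\widetilde{\mathrm{Td}}(k,k'))\big).\tag{23}$$

*These homomorphisms satisfy the Riemann–Roch formula*
$$\check{\mathrm{ch}}(\varphi^k_*x)=\varphi_*\big(\check{\mathrm{ch}}(x)\,\widehat{\mathrm{Td}}(k)\big).\tag{24}$$

**4.2.** *Proof.* Every metrized bundle is defined on a model to which $\varphi$ extends. Its image is then fixed by ii) for one metric on $T\varphi$, and by iii) for all. Together with i), this proves uniqueness.

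For existence, define $\varphi_*^k\alpha(\eta)$ by (22), and for a metrized bundle set
$$\varphi^k_*[E,h]=[R\varphi_*E,l]+\alpha\big(\theta(h,k,l)\big),\tag{25}$$
where $l$ is any metric on $R\varphi_*E$. The right-hand side also makes sense for metrized complexes. By (20) and (8),
$$\begin{aligned}\theta(h,k,l)-\theta(h,k,l')&=-\widetilde{\mathrm{ch}}(l,l'),\\ \theta(h,k,l)-\theta(h',k,l)&=\varphi_*\big(\widetilde{\mathrm{ch}}(h,h')\,\mathrm{Td}(k)\big),\\ \theta(h,k,l)-\theta(h,k',l)&=\varphi_*\big(\mathrm{ch}(h)\,\widetilde{\mathrm{Td}}(k,k')\big).\end{aligned}$$
The first line, with (14) for complexes on $Y$, shows that (25) does not depend on $l$. The second shows that $\varphi^k_*$ respects the relation (14) on $X$. The third is (23) for $x=[E,h]$. For $x=\alpha(\eta)$, formula (23) follows from (6) and (2).

It remains to check the relation (15). We may assume that the exact sequence lives on the source of an extension $f:\mathcal X\to\mathcal Y$ of $\varphi$. For $\mathcal E\in D^b(\mathcal X)$, the right-hand side of (25) equals
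$$[Rf_*\mathcal E]+\alpha\big(\theta(f,\mathcal E)\big)+\alpha\big(\varphi_*(\mathrm{ch}(\mathcal E)\,\widetilde{\mathrm{Td}}(k,Tf))\big).$$
Each term is additive on distinguished triangles in $D^b(\mathcal X)$. For the middle one, use (18) with $\mathcal E'=\pi^*\mathcal E$, in which case $\mathbf E$ is the inverse image of $\mathcal E$ on $\mathcal X\cup\mathcal X'$. So $\varphi_*^k$ is well defined, and (25) holds for metrized complexes too. Property ii) follows from Proposition 3.

Finally, (24) is the projection formula when $x=\alpha(\eta)$. When $x=[E,h]$, formulae (25) and (20) give
$$\check{\mathrm{ch}}(\varphi^k_*x)=\widehat{\mathrm{ch}}(l)+\Delta(h,k,l)=\varphi_*\big(\widehat{\mathrm{ch}}(h)\,\widehat{\mathrm{Td}}(k)\big).$$
q.e.d.

**4.3.** We end with the complements given in [GS]. Let $\widehat K_0(X)\subset\check K_0(X)$ be the subgroup generated by metrized bundles and forms. It is a contravariant ring. It acts on $\check K_0(X)$ through the tensor product of bundles and the rules $\alpha(\eta)\,y=\alpha(\eta\,\mathrm{ch}(y))$ and $x\,\alpha(\xi)=\alpha(\mathrm{ch}(x)\,\xi)$.

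Let $\psi:Y\to Z$ be a second morphism, and let $k_1,k_2,k_3$ be metrics on $T\varphi$, $T\psi$, $T(\psi\varphi)$. Choose composable extensions $f,g$ of $\varphi,\psi$. The triangle $T\varphi\to T(\psi\varphi)\to\varphi^*T\psi$ extends to the distinguished triangle $Tf\to T(gf)\to f^*Tg$. Its secondary Todd class is therefore zero for these metrics, and for $k_1,k_2,k_3$ it is
$$\widetilde{\mathrm{Td}}=\widetilde{\mathrm{Td}}\big(k_1\oplus\varphi^*k_2,\ Tf\oplus f^*Tg\big)-\widetilde{\mathrm{Td}}\big(k_3,T(gf)\big).\tag{26}$$
This expression does not depend on $f$ and $g$. That follows from (7) and the equality $\mathrm{Td}(GF)=\mathrm{Td}(F)\,F^*\mathrm{Td}(G)$, where $F=f\cup f'$ and $G=g\cup g'$ for finer extensions $f',g'$.

**Theorem 2.** *Form the direct images with the metrics $k_1,k_2,k_3$, and let $x\in\check K_0(X)$.*

i) *For $y\in\widehat K_0(Y)$ one has $\varphi_*(x\,\varphi^*y)=\varphi_*(x)\,y$.*

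ii) *When $\varphi$ is flat, $\varphi_*\widehat K_0(X)\subset\widehat K_0(Y)$.*

iii) *One has $(\psi\varphi)_*x-\psi_*\varphi_*x=-\alpha\big((\psi\varphi)_*(\mathrm{ch}(x)\,\widetilde{\mathrm{Td}})\big)$.*

**4.4.** *Proof of* i) *and* ii). If $x$ or $y$ is in the image of $\alpha$, then i) follows from (22), (24) and the projection formula for currents. Let $x=[E,h]$ and $y=[\mathcal G]$. Tensoring by $\mathcal G$ multiplies the anomaly $c$ by $\mathrm{ch}(\mathcal G)$, by Lemma 1 ii). It also takes models $m$ with large enough target to models. So it multiplies $\theta$ by $\mathrm{ch}(\mathcal G)$, and i) follows from (25).

For ii) we argue as in [GS], from two results of [BGS]. Direct images by flat morphisms preserve forms and closed forms (Th. 4.1.1 and 4.2.1), and a current whose $dd^c$ is a closed form is itself a form (Th. 2.3.1). By (20), $dd^c\theta(\mu)=\varphi_*(\mathrm{ch}(h)\,\mathrm{Td}(k))-\mathrm{ch}(l)$. So $\theta(\mu)$ is a form, and ii) follows from (22) and (25).

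**4.5.** *Proof of* iii). We may assume that $x=\alpha(\eta)$, or that $x=[\mathcal E]$ with $\mathcal E$ a bundle on the source of $f$. Replace $k_1,k_2,k_3$ successively by $Tf,Tg,T(gf)$. By (22), (23) and (24), the left-hand side of iii) increases by $\alpha\big((\psi\varphi)_*(\mathrm{ch}(x)\,\xi)\big)$, where
$$\xi=\widetilde{\mathrm{Td}}(k_1,Tf)\,\varphi^*\mathrm{Td}(k_2)+\mathrm{Td}(f)\,\varphi^*\widetilde{\mathrm{Td}}(k_2,Tg)-\widetilde{\mathrm{Td}}(k_3,T(gf)).$$
The argument which gave (8) shows that $\xi$ is the class (26). So we must prove $(\psi\varphi)_*x=\psi_*\varphi_*x$ for the metrics $Tf,Tg,T(gf)$.

For $x=\alpha(\eta)$ this is the projection formula. For $x=[\mathcal E]$ it suffices, by (25), to prove
$$\theta(gf,\mathcal E)-\theta(g,Rf_*\mathcal E)=\psi_*\big(\theta(f,\mathcal E)\,\mathrm{Td}(g)\big).\tag{27}$$
Choose finer extensions $f':\mathcal X'\to\mathcal Y'$ and $g':\mathcal Y'\to\mathcal Z'$, and let $\mathcal E'=\pi^*\mathcal E$. Compute the $\mathcal Z'$-components on the left of (27) by (18), using the models $(g'f',\mathcal E')$ and $(g',Rf'_*\mathcal E')$. The two terms involving $R(GF)_*\mathbf E$ cancel, and there remains
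$$g'_*\,\delta\big((F'_*v-u)\,P^*\mathrm{Td}(G)\big).$$
The class $F'_*v-u$ vanishes on the second half, by (1) for $f'$. So it equals $j_*\theta(f,\mathcal E)_{\mathcal Y'}$, by (3) and (18). The expression above is therefore $g'_*\big(\theta(f,\mathcal E)_{\mathcal Y'}\,p^*\mathrm{Td}(g)\big)$, which is the $\mathcal Z'$-component of the right-hand side of (27). q.e.d.

## References

[ABS] M. F. Atiyah, R. Bott, A. Shapiro: Clifford modules, *Topology* **3**, suppl. 1, 1964, 3–38.

[BF] P. Balmer, G. Favi: Gluing techniques in triangular geometry, *Quart. J. Math.* **58**, 2007, 415–441.

[BGS] S. Bloch, H. Gillet, C. Soulé: Non-archimedean Arakelov theory, *J. Algebraic Geom.* **4**, 1995, 427–485.

[BFL] J. I. Burgos Gil, G. Freixas i Montplet, R. Liţcanu: Generalized holomorphic analytic torsion, *J. Eur. Math. Soc.* **16**, 2014, 463–535.

[Da] W. Danielewski: On a cancellation problem and automorphism groups of affine algebraic varieties, preprint, Warsaw, 1989.

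[Du] L. Dubocs: Non-archimedean Green currents for the zero-locus of a regular section, preprint, 2026, arXiv:2606.19160.

[Fr] J. Franke: Riemann–Roch in functorial form, preprint, 1992.

[Fu] W. Fulton: *Intersection theory*, 2nd edition, Springer-Verlag, 1998.

[GS] H. Gillet, C. Soulé: Direct images in non-archimedean Arakelov theory, *Ann. Inst. Fourier* **50**, 2000, 363–399. Numbers refer to the arXiv version of November 1999.

[J] J.-P. Jouanolou: Une suite exacte de Mayer–Vietoris en $K$-théorie algébrique, *Lecture Notes in Mathematics* **341**, 1973, 293–316.

[S] T. Saito: Conductor, discriminant, and the Noether formula of arithmetic surfaces, *Duke Math. J.* **57**, 1988, 151–173.

[St] *The Stacks Project*, chapters "Chow Homology and Chern Classes" and "Derived Categories of Schemes" (sections on the resolution property).
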